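# The largest limit point of the first-order $k$-spectrum of the random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_k$ be the set of $\alpha\in(0,1)$ for which $G(n,n^{-\alpha})$ fails the zero-one law for first-order sentences of quantifier depth at most $k$. We prove that, for every $k\ge5$, the largest limit point of $S_k$ is exactly $1-2^{3-k}$. It was previously known to lie between $1-2^{5-k}$ (for $k\geq 8$) and $1-2^{1-k}$.

## 1. Introduction

The random graph $G(n,p)$ obeys the *zero-one $k$-law* if the probability of every first-order sentence of quantifier depth at most $k$ tends to $0$ or $1$. The *$k$-spectrum* $S_k$ is the set of $\alpha\in(0,1)$ for which $G(n,n^{-\alpha})$ does not obey this law.

Following Spencer and Zhukovskii [8], we also consider a larger set $S_k^*\supseteq S_k$. A number $\alpha\in(0,1)$ lies outside $S_k^*$ if, for some $\varepsilon>0$, each sentence of depth at most $k$ has a single limiting probability, $0$ or $1$, for all $p$ with $n^{-\alpha-\varepsilon}<p<n^{-\alpha+\varepsilon}$.

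### Previous results

Shelah and Spencer [5] proved that $S_k\subset\mathbb Q$. Spencer [6] proved that $S_k$ is infinite for large $k$. Near $\alpha=1$, the following is known for $k\ge4$.

* Zhukovskii [11] proved the $k$-law for $\alpha=1-1/(2^{k-1}+\beta)$, $\beta>0$, unless $\beta$ is a fraction with numerator at most $2^{k-1}$. This covers the interval $(1-2^{1-k},1)$ apart from an infinite set.
* He then proved that $\max S_k=1-1/(2^k-2)$ [12]. Further points of $S_k$ in the same interval were found in [14].
* In [13, Theorem 3] he proved the law for irreducible $\beta=a/b$ with $2^{k-1}-b\le a\le 2^{k-1}$. Hence $S_k\cap(1-2^{1-k},1)$ is finite.
* Spencer and Zhukovskii [8] showed that the largest limit point of $S_k$ is at least $1-2^{13-k}$ for $k\ge16$. This was improved to $1-2^{5-k}$ for $k\ge8$ in [13, Theorem 2].

To my knowledge, the best previous bounds on the largest limit point are therefore $1-2^{5-k}$ and $1-2^{1-k}$. The case $k=4$ was settled in [4, 9, 10]: the set $S_4$ is finite.

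### New results

**Theorem 1.**

(a) *For every $k\ge3$ and $\varepsilon>0$, the set $S_k^*\cap(1-2^{3-k}+\varepsilon,\,1)$ is finite.*

(b) *For every $k\ge5$ and every integer $a\ge2$,*
$$1-\frac1{2^{k-3}}+\frac1{2^{k-3}a}\in S_k .$$

*Consequently, for $k\ge5$, the largest limit point of both $S_k$ and $S_k^*$ is $1-2^{3-k}$.*

Thus, for $k\geq5$, the $k$-law holds on an interval four times as long as the one in [11, 13], apart from a single sequence decreasing to its left endpoint. No longer interval ending at $1$ has this property. For $k=4$, part (a) gives a short proof of the main theorem of [10], that $3/5$ is not a limit point of $S_4$. Since $S_4$ is finite, the condition $k\ge5$ in (b) is necessary.

Theorem 1 does not list the exceptional points. On $(1-2^{2-k},1)$ we also obtain an explicit criterion of the kind given in [11].

**Theorem 2.** *Let $k\ge3$ and $s\ge3$ be integers, and let*
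$$1-\frac{1-2/s}{2^{k-2}}<\alpha<1 .$$
*Then $\alpha\notin S_k^*$ unless $\alpha$ is a fraction with numerator at most $(s2^{k-2})^{3s}$.*

The new range here is $\alpha\le1-2^{1-k}$. Above that point, [13] gives a sharper criterion for $S_k$.

The method also bounds limit points of higher order. For $X\subseteq\mathbb R$, put $X^{(0)}=X$ and let $X^{(r+1)}$ be the set of limit points of $X^{(r)}$.

**Theorem 3.** *If $r\ge1$ and $k\ge2r+1$, then $(S_k^*)^{(r)}\subseteq[0,\,1-2^{2r+1-k}]$.*

### Method

The strategy of [11] handles the last $j$ rounds of the Ehrenfeucht game when $\alpha>1-2^{-j}$. Lemma 3 is a short version of it. We show that three more rounds can be handled without shrinking the interval, at the cost of a discrete exceptional set.

Two rounds are gained by copying one witness for each possible type of the *next* move, rather than a full closure of the current move (Lemma 4). This is a variant of the look-ahead strategy described in [1, 7]. The third round is gained from monotonicity in $\alpha$ (Lemma 5).

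The sentence used for Theorem 1(b) builds on the counting idea of [13, Theorem 2]. It saves two quantifiers by using a single root and odd closed walks.

## 2. Limit models

Graphs are simple and may be infinite. A vertex set is identified with the subgraph it induces. For disjoint finite vertex sets $A$ and $K$, let $e(K/A)$ be the number of edges inside $A\cup K$ with at least one end in $K$. Put
$$\delta_\alpha(K/A)=|K|-\alpha\, e(K/A),\qquad \delta_\alpha(K)=\delta_\alpha(K/\varnothing).$$
For pairwise disjoint $A,K,L$ we have
$$\delta_\alpha(K\cup L/A)=\delta_\alpha(K/A)+\delta_\alpha(L/A\cup K).\tag{1}$$

The set $K$ is *$\alpha$-safe over $A$* if $\delta_\alpha(L/A)>0$ for every nonempty $L\subseteq K$. It is *$\alpha$-rigid over $A$* if $\delta_\alpha(L/A\cup(K\setminus L))<0$ for every nonempty $L\subseteq K$.

For $\alpha\in(0,1)$, call a graph $G$ an *$\alpha$-model* if it satisfies the following two schemes of first-order axioms.

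**(M1)** $\delta_\alpha(K)\ge0$ for every finite $K\subseteq V(G)$.

**(M2)** Let $H$ be a finite graph on $A\sqcup B$ with $B$ $\alpha$-safe over $A$, and let $t\ge0$. Every injection $f:A\to V(G)$ extends to an injection of $A\cup B$ such that:

* adjacency and non-adjacency are preserved for all pairs not contained in $A$;
* no set of at most $t$ vertices that is $\alpha$-rigid over $f(A\cup B)$ has a neighbour in $f(B)$.

The next lemma is essentially the generic extension theorem of Shelah and Spencer [5]. We include the standard proof because we need it for rational $\alpha$ and perturbed $p$.

**Lemma 1.** *If $p=n^{-\alpha+o(1)}$, then each of these axioms holds in $G(n,p)$ with probability tending to $1$.*

*Proof.* Write $\delta=\delta_\alpha$. Each instance of (M1) follows from a first moment bound.

For (M2), assume $B\neq\varnothing$ and fix $f$. Given a finite graph on $A\sqcup D$, let $X_D$ count the injective extensions of $f$ to $A\cup D$ that send every edge with an end in $D$ to an edge.

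*Lower bound.* We have $\mathbb EX_B=n^{\delta(B/A)+o(1)}$. The expected number $\overline\Delta$ of ordered pairs of extensions sharing a vertex outside $f(A)$ satisfies
$$\overline\Delta\le(\mathbb EX_B)^2\sum_{\varnothing\ne L\subseteq B}n^{-\delta(L/A)+o(1)}.$$
Janson's inequality [2, Chapter 2] gives $\mathbb P(X_B\le\mathbb EX_B/2)\le\exp(-(\mathbb EX_B)^2/(8\overline\Delta))$. Since $B$ is safe, this is at most $\exp(-n^c)$ for some $c>0$ and all large $n$.

*Upper bound.* Put $\mu(D)=\max_{L\subseteq D}\delta(L/A\cup(D\setminus L))$. For fixed $m$,
$$\mathbb EX_D^m\le n^{m\mu(D)+o(1)}.$$
To see this, choose $m$ extensions successively. If the next one sends exactly the set $L$ outside the earlier images, it can be chosen in $O(n^{|L|})$ ways and requires at least $e(L/A\cup(D\setminus L))$ new edges. Taking $m$ large, Markov's inequality gives $\mathbb P(X_D>n^{\mu(D)+\eta})=o(n^{-|A|})$ for every fixed $\eta>0$.

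*Bad extensions.* An extension counted by $X_B$ that violates (M2) is the restriction of one counted by $X_D$, for one of finitely many graphs on $A\sqcup D$ with $D=B\sqcup K$. These are of two kinds:

* $K=\varnothing$, and $H$ receives one extra edge with an end in $B$;
* $A\cup B$ induces $H$, and $K$ is rigid over $A\cup B$, has at most $t$ vertices, and has a neighbour in $B$.

For $L\subseteq D$, equation (1) gives
$$\delta(L/A\cup(D\setminus L))=\delta(L\cap B/A\cup(D\setminus L))+\delta(L\cap K/A\cup B\cup(K\setminus L)).$$
The second term is at most $0$, and is negative if $L\cap K\ne\varnothing$. The first term is at most $\delta(B/A)-\delta((B\setminus L)/A)$, computed in $H$. So the sum is less than $\delta(B/A)$ when $L\ne B$. When $L=B$, the extra edge or the edge from $K$ to $B$ gives the same conclusion.

Thus $\mu(D)<\delta(B/A)$. A union bound over $f$ shows that, with probability tending to $1$, every $f$ has more extensions than bad extensions. ∎

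Fix $k$. Let $\Sigma_k$ be the set of $\alpha\in(0,1)$ having no neighbourhood $U$ such that all $\alpha'$-models, for all $\alpha'\in U$, satisfy the same sentences of depth at most $k$. Then
$$S_k\subseteq S_k^*\subseteq\Sigma_k.\tag{2}$$
Indeed, suppose $\alpha$ has such a neighbourhood $U\subseteq(0,1)$. Let $[\alpha-\varepsilon,\alpha+\varepsilon]\subset U$, and let $\varphi$ be true in all these models. By compactness, for each $\alpha'\in U$ the sentence $\varphi$ follows from finitely many axioms for $\alpha'$. If $n^{-\alpha-\varepsilon}<p<n^{-\alpha+\varepsilon}$, then every subsequence has a further subsequence on which $p=n^{-\alpha'+o(1)}$ for some $\alpha'\in U$. By Lemma 1, the probability of $\varphi$ tends to $1$.

### Closed sets

Let $0\le\beta<1$ and let $t\ge0$ be an integer. A finite set $A\subseteq V(G)$ is *$(\beta,t)$-closed* if
$$\delta_\beta(K/A)>0\quad\text{for every }K\subseteq V(G)\setminus A\text{ with }1\le|K|\le t .$$
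A set $K$ violating this condition is an *obstruction* for $A$.

**Lemma 2.** *Let $G$ be an $\alpha$-model and let $0\le\beta<\alpha$.*

(i) *The empty set is $(\beta,t)$-closed for every $t$.*

(ii) *Let $H$ be a finite graph on $A\sqcup B$ with $B$ $\alpha$-safe over $A$. Every isomorphism from $A$ onto a $(\beta,t)$-closed subset of $G$ extends to an isomorphism from $H$ onto a $(\beta,t)$-closed subset of $G$.*

(iii) *Let $0<\varepsilon\le\alpha-\beta$ and $T\ge m+m/\varepsilon+t$. Suppose $A\subseteq V(G)$ is finite and $\delta_\alpha(K/A)\ge0$ whenever $|K|\le T$. Then for every set $W$ of at most $m$ vertices there is a $(\beta,t)$-closed set $E\supseteq A\cup W$ with $|E\setminus A|\le T$.*

*In particular, taking $A=\varnothing$ in (iii), every finite set lies in a $(\beta,t)$-closed set.*

*Proof.* (i) Let $K\neq\varnothing$. If $K$ spans no edge, then $\delta_\beta(K)=|K|>0$. Otherwise $\delta_\beta(K)>\delta_\alpha(K)\ge0$.

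(ii) Take the extension $f$ given by (M2), and put $E=f(A\cup B)$. Suppose $K$ is an inclusion-minimal obstruction for $E$. For nonempty $L\subseteq K$,
$$\delta_\beta(L/E\cup(K\setminus L))=\delta_\beta(K/E)-\delta_\beta((K\setminus L)/E)\le0 .$$
Since $\alpha>\beta$, the set $K$ is $\alpha$-rigid over $E$. So it has no neighbour in $f(B)$. It is therefore an obstruction for $f(A)$, a contradiction.

(iii) Start with $E=A\cup W$, and add an obstruction to $E$ as long as one exists. An obstruction $K$ has $e(K/E)\ge|K|$, so
$$\delta_\alpha(K/E)=\delta_\beta(K/E)-(\alpha-\beta)e(K/E)\le-\varepsilon|K|.$$
After $q$ vertices have been added, (1) gives $\delta_\alpha((E\setminus A)/A)\le m-\varepsilon q$. If $q$ ever exceeded $m/\varepsilon$, then at the first such step we would have $|E\setminus A|\le T$ and $\delta_\alpha((E\setminus A)/A)<0$. This contradicts the hypothesis, so the process stops with $q\le m/\varepsilon$. ∎

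## 3. The zero-one laws

The *$j$-type* of a tuple of vertices is the set of formulas of depth at most $j$ that it satisfies. We use two standard facts [3, Chapter 3].

* For given $j$ and a given tuple length, there are finitely many $j$-types.
* Tuples $\bar a$ in $G$ and $\bar a'$ in $G'$ have the same $(j+1)$-type if and only if the tuples $(\bar a,z)$, $z\in V(G)$, and the tuples $(\bar a',z')$, $z'\in V(G')$, realize the same set of $j$-types.

**Definition.** Let $0\le j\le k$. An interval $(\beta,\gamma)\subseteq(0,1)$ is *$j$-tame with parameter $t$* if the following holds. Let $\alpha,\alpha'\in(\beta,\gamma)$, let $G$ be an $\alpha$-model, and let $G'$ be an $\alpha'$-model. Then every isomorphism between $(\beta,t)$-closed sets $A\subseteq V(G)$ and $A'\subseteq V(G')$ preserves the $j$-types of $(k-j)$-tuples from $A$. The types are computed in $G$ and $G'$.

**Lemma 3.** *The interval $(1-2^{-j},1)$ is $j$-tame with parameter $2^j-1$.*

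*Proof.* Call a finite set $A$ *$r$-thin* if $e(K/A)\le|K|$ whenever $|K|<r$. This is equivalent to being $(1-1/r,\,r-1)$-closed. We show by induction on $j$ that, for $\alpha,\alpha'>1-2^{-j}$, an isomorphism $f:A\to A'$ between $2^j$-thin sets preserves the $j$-types of tuples of every length. The case $j=0$ is trivial.

Let $j\ge1$ and $r=2^j$. Given $z\in V(G)$, we find a set $B$ disjoint from $A$ such that $|B|\le r/2$, $z\in A\cup B$, and $A\cup B$ is $(r/2)$-thin.

If $A\cup\{z\}$ is $(r/2)$-thin, take $B=\{z\}\setminus A$. Otherwise $z\notin A$, and some $K$ with $|K|<r/2$ has $e(K/A\cup\{z\})\ge|K|+1$. Take $B=K\cup\{z\}$, so that $e(B/A)\ge|B|$. For $|L|<r/2$ we have $|B\cup L|<r$, and hence
$$e(L/A\cup B)=e(B\cup L/A)-e(B/A)\le|L|,$$
as required.

Since $|B|<r$, every nonempty $L\subseteq B$ has $\delta_{\alpha'}(L/A)\ge(1-\alpha')|L|>0$. By Lemma 2(ii), $f$ extends to an isomorphism from $A\cup B$ onto an $r$-thin, hence $(r/2)$-thin, subset of $G'$. By induction, $(\bar a,z)$ and $(f(\bar a),f(z))$ have the same $(j-1)$-type for every tuple $\bar a$ from $A$. The same argument applies with $G$ and $G'$ exchanged. ∎

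The next lemma is the main step.

**Lemma 4.** *Let $j\le k-2$, let $(\beta,\gamma)$ be $j$-tame with parameter $t$, and let $0<\varepsilon<\gamma-\beta$. Suppose that each $\alpha$-model with $\alpha\in(\beta+\varepsilon,\gamma)$ realizes at most $\tau$ different $j$-types of $(k-j)$-tuples. Let $T\ge\tau+\tau/\varepsilon+t$ be an integer.*

*Then every interval $J=(\beta',\gamma')\subseteq(\beta+\varepsilon,\gamma)$ that contains no fraction with numerator at most $T$ is $(j+2)$-tame with parameter $T$.*

*In particular, $(\beta+\varepsilon,\gamma)$ is a union of finitely many points and finitely many $(j+2)$-tame intervals.*

*Proof.* Say *closed* for $(\beta,t)$-closed and *strong* for $(\beta',T)$-closed. Every strong set is closed. We first note:

$(*)$ If $A$ is strong, then every set of at most $T$ vertices outside $A$ is $\alpha$-safe over $A$ for every $\alpha\in J$.

Indeed, let $1\le|L|\le T$ and $e(L/A)>0$. The fraction $|L|/e(L/A)$ exceeds $\beta'$ and is not in $J$, so it is at least $\gamma'$.

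Now let $G$ be an $\alpha$-model and $G'$ an $\alpha'$-model, with $\alpha,\alpha'\in J$. Let $f:A\to A'$ be an isomorphism between strong sets, and let $\bar a$ be a $(k-j-2)$-tuple from $A$. By symmetry it suffices, given $y\in V(G)$, to find $y'\in V(G')$ such that $(\bar a,y)$ and $(f(\bar a),y')$ have the same $(j+1)$-type.

*Choice of $y'$.* For each $j$-type realized by a tuple $(\bar a,y,z)$ with $z\in V(G)$, choose one witness $z$. For the type of $(\bar a,y,y)$, the witness is $y$. The set $W$ of witnesses has at most $\tau$ elements.

By $(*)$ and Lemma 2(iii), there is a closed set $E\supseteq A\cup W$ with $|E\setminus A|\le T$. By $(*)$, the set $E\setminus A$ is $\alpha'$-safe over $A$. Apply Lemma 2(ii) in $G'$ with parameters $(\beta',T)$. It extends $f$ to an isomorphism $g:E\to E'$ with $E'$ strong. Put $y'=g(y)$.

*From $G$ to $G'$.* Every $j$-type of a tuple $(\bar a,y,z)$ is realized with $z\in W\subseteq E$. Both $E$ and $E'$ are closed. By $j$-tameness, $(f(\bar a),y',g(z))$ has the same $j$-type.

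*From $G'$ to $G$.* Let $z'\in V(G')$. Since $E'$ is strong, $(*)$ and Lemma 2(iii) give a closed set $F'\supseteq E'\cup\{z'\}$ with $|F'\setminus E'|\le T$. By $(*)$, the set $F'\setminus E'$ is $\alpha$-safe over $E'$.

Since $E$ is closed, we may apply Lemma 2(ii) in $G$ with parameters $(\beta,t)$. It extends $g^{-1}$ to an isomorphism from $F'$ onto a closed subset of $G$. Let $z$ be the image of $z'$. By $j$-tameness, $(\bar a,y,z)$ and $(f(\bar a),y',z')$ have the same $j$-type.

Hence $(\bar a,y)$ and $(f(\bar a),y')$ have the same $(j+1)$-type, and $J$ is $(j+2)$-tame.

For the last assertion, a finite $\tau$ always exists, and only finitely many fractions with numerator at most $T$ exceed $\beta+\varepsilon>0$. ∎

**Lemma 5.** *A $k$-tame interval contains no point of $\Sigma_k$. A $(k-1)$-tame interval contains only finitely many points of $\Sigma_k$.*

*Proof.* For the first assertion, apply the definition to $A=A'=\varnothing$, using Lemma 2(i).

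Let $J=(\beta,\gamma)$ be $(k-1)$-tame with parameter $t$. Take $\alpha'<\alpha$ in $J$, an $\alpha$-model $G$ and an $\alpha'$-model $G'$. We claim that the $(k-1)$-type of every vertex $x$ of $G$ is realized in $G'$.

Choose a $(\beta,t)$-closed set $A\ni x$. Lemma 2(i), with $\alpha'$ in place of $\beta$, shows that $A$ is $\alpha'$-safe over $\varnothing$. By Lemma 2(i) and (ii), $G'$ contains a $(\beta,t)$-closed copy of $A$. The claim follows from tameness.

For each $(k-1)$-type $\theta$ of a vertex, let $c_\theta$ be the supremum of those $\alpha\in J$ for which some $\alpha$-model realizes $\theta$. Put $c_\theta=\beta$ if there are none. For $\alpha\in J$, the claim shows that every $\alpha$-model realizes $\theta$ if $\alpha<c_\theta$. No $\alpha$-model realizes $\theta$ if $\alpha>c_\theta$.

Remove the finitely many points $c_\theta$ from $J$. On each remaining interval, all models realize the same $(k-1)$-types of vertices. They therefore satisfy the same sentences of depth at most $k$. ∎

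**Proof of Theorem 1(a).** We may assume $\varepsilon<2^{3-k}$. By Lemma 3, the interval $(1-2^{3-k},1)$ is $(k-3)$-tame. By Lemma 4, the interval $(1-2^{3-k}+\varepsilon,1)$ is a finite union of points and $(k-1)$-tame intervals. Apply Lemma 5 and (2). ∎

**Proof of Theorem 3.** We prove the following by induction on $r$. If $(\beta,\gamma)$ is $(k-1-2r)$-tame, then $(\Sigma_k\cap(\beta,\gamma))^{(r)}$ is finite, and for $r\ge1$ it is contained in $\{\beta\}$. The case $r=0$ is Lemma 5.

Let $r\ge1$ and $0<\varepsilon<\gamma-\beta$. By Lemma 4, $(\beta+\varepsilon,\gamma)$ is a finite union of points and $(k-1-2(r-1))$-tame intervals. Taking limit points commutes with finite unions. So $(\Sigma_k\cap(\beta+\varepsilon,\gamma))^{(r-1)}$ is finite, and it has no limit points. Hence $(\Sigma_k\cap(\beta,\gamma))^{(r)}$ has no point greater than $\beta+\varepsilon$. Letting $\varepsilon\to0$ completes the induction.

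Now apply Lemma 3 with $j=k-1-2r$, together with (2). ∎

**Proof of Theorem 2.** Put $h=2^{k-2}$, $N=sh$, $\beta=1-1/h$ and $\varepsilon=2/N$. The hypothesis says that $\alpha\in(\beta+\varepsilon,1)$. We bound the number of $(k-2)$-types of pairs in an $\alpha$-model $G$, uniformly for $\alpha$ in this interval.

Let $H$ be a finite subgraph of $G$, not necessarily induced. An *ear* of $H$ is a walk $v_0\dots v_\ell$, with $1\le\ell\le h$, such that:

* its edges are distinct and do not belong to $H$;
* $v_0\in V(H)$, and $v_1,\dots,v_{\ell-1}$ are distinct vertices outside $H$;
* $v_\ell\in V(H)\cup\{v_1,\dots,v_{\ell-1}\}$.

Adding an ear changes $v(H)-\alpha e(H)$ by $\ell(1-\alpha)-1<-2/s$. Start from the edgeless graph on $\{x,y\}$ and add ears as long as possible. By (M1), at most $s-1$ ears are added. So the final graph $H$ has at most $N$ vertices. It is induced, since it has no ear of length $1$.

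The set $V(H)$ is $h$-thin. Otherwise, take a minimal $K$ with $|K|<h$ and $e(K/V(H))>|K|$. By (M1), some edge joins $V(H)$ to $K$. By minimality, every vertex of $K$ has at least two neighbours in $V(H)\cup K$. Follow a non-backtracking walk in $V(H)\cup K$, starting with that edge, until it returns to $V(H)$ or repeats a vertex. This gives an ear, a contradiction.

By Lemma 3, the isomorphism type of $(H,x,y)$ determines the $(k-2)$-type of $(x,y)$. Number the vertices in order of appearance. Each ear is then specified by its length and its two ends. Allowing for $x=y$, the number of types is at most
$$2(1+hN^2)^{s-1}\le N^{3s-3}=:\tau .$$
The integer $T=N^{3s}$ satisfies $T\ge\tau+\tau/\varepsilon+h-1$. If $\alpha$ is not a fraction with numerator at most $T$, then by Lemmas 3 and 4 it lies in a $k$-tame interval. Apply Lemma 5 and (2). ∎

## 4. Sharpness: proof of Theorem 1(b)

Let $u=2^{k-3}\ge4$ and $a\ge2$, and put
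$$\alpha=1-\frac{a-1}{ua},\qquad p=n^{-\alpha}.$$
In this section subgraphs need not be induced. For a finite graph $H$, write $w(H)=v(H)-\alpha e(H)$. Since $u(1-\alpha)-1=-1/a$, we have:

$(\dagger)$ Adding $\ell\le u$ edges and at most $\ell-1$ vertices to a graph decreases $w$ by at least $1/a$. Equality holds only if exactly $u$ edges and $u-1$ vertices are added.

### The sentence

Define
$$P_1(x;y,z):=(y\sim z)\wedge(y\ne x)\wedge(z\ne x),$$
$$P_\ell(x;y,z):=\exists c\,\big(P_{\lfloor\ell/2\rfloor}(x;y,c)\wedge P_{\lceil\ell/2\rceil}(x;c,z)\big)\qquad(\ell\ge2).$$
The formula $P_\ell$ has depth $\lceil\log_2\ell\rceil$. It says that $y$ and $z$ are joined by a walk of length $\ell$ avoiding $x$. So the sentence
$$\Phi:=\exists x\,\forall z\,\exists y\ \big(x\sim y\ \wedge\ P_{u-1}(x;y,y)\ \wedge\ \neg P_u(x;z,y)\big)$$
has depth $k$.

Call $y$ a *tip* of $x$ if $x\sim y$ and $P_{u-1}(x;y,y)$ holds. Call $z$ a *hub* of $x$ if $P_u(x;z,y)$ holds for every tip $y$ of $x$. Then $\Phi$ says that some vertex has no hub.

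### Two graphs

The *flower* $F$ consists of $a$ disjoint cycles of length $u-1$ and a centre adjacent to one vertex of each cycle. It has $1+a(u-1)$ vertices and $au$ edges, so $w(F)=0$.

Every subgraph of $F$ has $w\ge0$. Indeed, a connected subgraph with $c$ cycles and $e$ edges has $w=1-c+(1-\alpha)e$. This is nonnegative if $c\le1$. If $c\ge2$, then $e\ge cu$, so $w\ge1-c/a\ge0$.

An *$m$-spider* consists of $m$ paths of length $u$ that start at a common centre and are otherwise disjoint. Their other ends are its *feet*.

For $m<a$, the non-foot vertices of an $m$-spider form an $\alpha$-safe set over the feet. It suffices to check connected sets $L$ of non-foot vertices. If $L$ misses the centre, it has at most one edge to a foot, so its $\delta_\alpha$ over the feet is at least $(1-\alpha)|L|>0$. If $L$ contains the centre and has $c$ edges to feet, then it accounts for $e=|L|-1+c\ge cu$ edges. Its $\delta_\alpha$ is then $1-c+(1-\alpha)e\ge1-c/a>0$.

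By Lemma 1, with probability tending to $1$ the graph $G=G(n,p)$ has the following two properties.

**(G1)** Every subgraph with at most $2au$ vertices has $w\ge0$.

**(G2)** For $1\le m<a$ and distinct vertices $x,y_1,\dots,y_m$, there is an $m$-spider that avoids $x$ and has feet $y_1,\dots,y_m$.

We assume both properties in the next two claims.

**Claim 1.** *If $G\models\Phi$, then $G$ contains a copy of $F$.*

*Proof.* Let $x$ have no hub. By (G2), $x$ has at least $a$ distinct tips $y_1,\dots,y_a$. Let $C_i$ be the graph traced by a closed walk of length $u-1$ through $y_i$ that avoids $x$. It is connected and has at most $u-1$ edges. It contains a cycle, because $u-1$ is odd.

Start with $H_0=\{x\}$. Obtain $H_i$ from $H_{i-1}$ by adding $C_i$ and the edge $xy_i$. The graph $C_i$ contributes at least as many new edges as new vertices. If it is disjoint from $H_{i-1}$, this holds because it is connected and contains a cycle. If it meets $H_{i-1}$, connectedness alone suffices. The edge $xy_i$ is also new, so $(\dagger)$ applies at every step.

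It follows that $w(H_a)\le1-a/a=0$. By (G1), equality holds at every step. So each $C_i$ has $u-1$ vertices, all of them new, and is therefore a cycle disjoint from $H_{i-1}$. Thus $H_a\cong F$. ∎

Consider a copy of $F$ whose centre $x$ has neighbours $y_1,\dots,y_a$ in the copy. Call the copy *covered* if $G$ contains an $a$-spider with feet $y_1,\dots,y_a$ whose other vertices lie outside the copy.

**Claim 2.** *If $G$ contains an uncovered copy of $F$, then $G\models\Phi$.*

*Proof.* Suppose the centre $x$ of a copy of $F$ has a hub $z$. We show that the copy is covered. Each $y_i$ is a tip of $x$. So there is a path $R_i$ of length at most $u$ from $z$ to $y_i$ that avoids $x$.

Let $H$ initially be the copy of $F$ together with the vertex $z$. As long as $H-x$ is disconnected, choose $y_i$ outside the component of $z$. The path $R_i$ contains a subpath that joins two different components of $H-x$ and has its interior outside $H$. Add this subpath to $H$. The number of components of $H-x$ drops by one, and $(\dagger)$ applies. Throughout the process, $H$ has at most $2au$ vertices.

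If $z$ lies in the copy of $F$, we start with $w(H)=0$ and make $a-1\ge1$ steps. This contradicts (G1).

So $z$ lies outside the copy. We start with $w(H)=1$ and make $a$ steps. By (G1), equality holds in $(\dagger)$ each time. Each added subpath therefore has length $u$, so it is an entire path $R_i$, and its interior avoids everything added earlier. These $a$ paths form the required spider. ∎

### The probability of $\Phi$

Put $M=n^{1+a(u-1)}$, so that $p^{au}=1/M$. We use Harris's inequality [2, Chapter 2]: decreasing events in $G(n,p)$ are positively correlated.

There are at most $M$ potential copies of $F$, each present with probability $1/M$. Hence $G$ contains none with probability at least $(1-1/M)^M=e^{-1}-o(1)$. By Claim 1,
$$\limsup_{n\to\infty}\mathbb P(G\models\Phi)\le1-e^{-1}.$$

For the lower bound, let $Y$ count the labelled copies of $F$, and let $X\le Y$ count the uncovered ones. We have $\mathbb EY\to1$. Pairs of copies that intersect in a subgraph $H$ of $F$ contribute $O(n^{-w(H)})=O(1)$ to $\mathbb EY^2$. So $\mathbb EY^2=O(1)$.

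A fixed copy has at most $M$ potential covering spiders. Each is present with probability $1/M$ and uses no edge of the copy. By Harris's inequality, $\mathbb EX\ge(e^{-1}-o(1))\,\mathbb EY$. The Cauchy–Schwarz inequality now gives
$$\mathbb P(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac{(\mathbb EX)^2}{\mathbb EY^2}=\Omega(1).$$
By Claim 2, $\liminf\mathbb P(G\models\Phi)>0$.

Thus $\alpha\in S_k$, which proves Theorem 1(b). As $a\to\infty$, these values of $\alpha$ decrease to $1-2^{3-k}$. By part (a), neither $S_k$ nor $S_k^*$ has a larger limit point. This completes the proof of Theorem 1. ∎

## References

1. N. Alon, J. Spencer, *The Probabilistic Method*, 2nd ed., Wiley, 2000.
2. S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000.
3. L. Libkin, *Elements of Finite Model Theory*, Springer, 2004.
4. A. D. Matushkin, M. E. Zhukovskii, First order sentences about random graphs: small number of alternations, *Discrete Appl. Math.* 236 (2018), 329–346.
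5. S. Shelah, J. Spencer, Zero-one laws for sparse random graphs, *J. Amer. Math. Soc.* 1 (1988), 97–115.
6. J. Spencer, Infinite spectra in the first order theory of graphs, *Combinatorica* 10 (1990), 95–102.
7. J. Spencer, *The Strange Logic of Random Graphs*, Springer, 2001.
8. J. Spencer, M. E. Zhukovskii, Bounded quantifier depth spectra for random graphs, *Discrete Math.* 339 (2016), 1651–1664.
9. Y. Yarovikov, On limit points of spectra of first-order sentences with quantifier depth 4, *Moscow J. Combin. Number Theory* 9 (2020), 303–331.
10. Y. Yarovikov, M. Zhukovskii, Spectrum of FO logic with quantifier depth 4 is finite, arXiv:2111.11470.
11. M. E. Zhukovskii, Extension of zero-one $k$-law, arXiv:1304.0900.
12. M. E. Zhukovskii, The largest critical point in the zero-one $k$-law, *Sb. Math.* 206 (2015), 489–509.
13. M. E. Zhukovskii, On infinite spectra of first order properties of random graphs, *Moscow J. Combin. Number Theory* 6:4 (2016), 73–102; arXiv:1609.01115.
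14. M. E. Zhukovskii, A. E. Medvedeva, When does the zero-one $k$-law fail?, *Mat. Zametki* 99 (2016), 342–349.
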